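\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{$\blacksquare$\medskip}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\def\H{\mathbb H}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\def\Re{{\rm Re\,}}
\def\bar{\overline}
\def\Area{{\rm Area}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Pseudoholomorphic discs and non-squeezing for\\
quasi-affine symplectomorphisms of Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract. We prove Gromov's non-squeezing theorem for symplectomorphisms of a Hilbert ball of the form $\Phi(u)=L(u)u+b(u)$, where the operator $L(u)$ and the vector $b(u)$ stay in compact sets. Kuksin's theorem corresponds to constant $L$. The proof constructs approximate $J$-holomorphic discs by means of a new fixed point theorem for non-compact maps. The result applies to long-time flows of mean-field Hamiltonians, of relativistic Hartree equations, and of Schr\"odinger equations coupled to classical fields.
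\bigskip

\tableofcontents

\section{Introduction}

Gromov \cite{Gr} proved that no symplectomorphism takes a ball of $\C^n$ into a cylinder of smaller radius. His proof finds a pseudoholomorphic curve through the image of the center and compares two estimates of its area. Many evolution equations define symplectic flows on Hilbert spaces. For such a flow, non-squeezing means that no single Fourier mode can be made more concentrated, uniformly over a ball of initial data. This interpretation is due to Kuksin \cite{Ku}. It leads to the problem of finding the symplectomorphisms of Hilbert space for which Gromov's theorem survives.

Kuksin treated compact perturbations of linear maps; see also Rigolli \cite{Ri}. Bourgain \cite{Bo}, Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, Roum\'egoux \cite{Rou}, and Killip, Visan and Zhang \cite{KVZ} treated particular equations by reducing them to finite dimension. Abbondandolo and Majer \cite{AM} proved non-squeezing when the image of the ball is convex. Sukhov and Tumanov proposed to carry the theory of pseudoholomorphic discs itself to Hilbert space, in order to reach a wide class of Hamiltonian PDEs. They obtained non-squeezing for maps with small antiholomorphic part \cite{ST1}, and for maps whose differentials and their inverses are bounded in a Hilbert scale \cite{ST2}. The scale supplies the compactness needed for Schauder's theorem. Some hypothesis is necessary: Abbondandolo \cite{Ab} recently constructed a smooth symplectomorphism, with unbounded differential, that squeezes a ball. His paper gives further references, including another abstract theorem based on pseudoholomorphic curves.

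The conditions in these abstract results exclude a very common kind of nonlinearity, in which the state solves a linear equation whose coefficients are determined by the state. The simplest example is $\Phi(u)=e^{i\|u\|^2}u$. This map is not a compact perturbation of a linear map, and it is not weakly continuous. Its differential $h\mapsto e^{i\|u\|^2}(h+2i\,\Re\<u,h\>u)$ does not preserve a smaller space of a Hilbert scale unless $u$ belongs to that space. In this example non-squeezing is easy. In general the coefficients act on infinitely many modes by non-commuting operators, and there are no almost invariant subspaces of finite dimension.

We prove non-squeezing for this whole class. Call a map {\it quasi-affine} if
\begin{equation}\label{intro}
\Phi(u)=L(u)u+b(u),
\end{equation}
where $L$ and $b$ are uniformly continuous and have relatively compact ranges, that of $L$ in the operator norm. The individual operators $L(u)$ are arbitrary. Our main result, Theorem \ref{Main}, states that {\it a quasi-affine symplectomorphism with uniformly continuous differential cannot take a ball into a cylinder of smaller radius.} There is no assumption of smallness, convexity, weak continuity, or regularity in a scale. Up to regularity assumptions, Kuksin's theorem is the case of constant $L$. The hypothesis cannot be made local, because the squeezing map of \cite{Ab} is quasi-affine near every point.

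Quasi-affine maps are closed under composition, so the theorem is not restricted to short times. Theorem \ref{PDE} applies it to Hamiltonian PDEs. The examples include all smooth Hamiltonians depending on finitely many bounded quadratic forms, Dirac--Hartree and pseudo-relativistic Hartree equations with continuous kernels on closed manifolds, and an arbitrary Schr\"odinger operator coupled to a classical field through a compact form factor. Our results do not contain those on the cubic Schr\"odinger and KdV equations quoted above. They answer the question of \cite{Ab} on maps with bounded derivatives only within the class (\ref{intro}).

We follow the scheme of \cite{ST1,ST2}: a disc in a triangular cylinder is sought as a fixed point of an operator built from a vector Beltrami equation. In our situation this operator is not compact. We show instead that it inherits the structure (\ref{intro}), and we prove that a quasi-affine self-map of a ball in a Banach space has approximate fixed points (Theorem \ref{Fixed}). Degree theories for maps of a similar shape were developed by Shnirelman \cite{Sh} and by Fitzpatrick and Pejsachowicz \cite{FP}, under the assumption that the linear operators involved are Fredholm. We make no such assumption. The key observation is that a small perturbation keeps all solutions away from the place where the Fredholm property is lost. The result is an approximate $J$-holomorphic disc (Theorem \ref{Discs}), which is enough for Gromov's area argument.

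Sections 2 and 3 contain the tools concerning almost complex structures and the Cauchy integral. The fixed point theorem is proved in Section 4, and the discs are constructed in Section 5. Section 6 is devoted to non-squeezing and its applications.

\section{Quasi-affine maps and almost complex structures}

Let $\H$ be the complex space $l^2$, with standard basis $(e_j)$ and Hermitian product $\<\cdot,\cdot\>$. Put $(u,v)=\Re\<u,v\>$ and $\omega(u,v)=(iu,v)$. We write $Z=(z,w)$, where $z=\<Z,e_1\>$, and we denote by $\B_R$ the open ball of radius $R$ about $0$. A {\it symplectomorphism} is a $C^1$ diffeomorphism between open sets that preserves $\omega$.

Operators are bounded and real linear, and spaces of operators carry the norm topology. The star denotes the adjoint with respect to $(\cdot,\cdot)$. For vectors $a,k\in\H$, the symbol $ak^*$ denotes the operator $h\mapsto(k,h)a$.

\subsection{Quasi-affine maps}

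Let $X$ and $Y$ be real Banach spaces, and let $\Omega\subset X$ be bounded. We call a map of $\Omega$ to a Banach space {\it compact} if it is uniformly continuous and its range is relatively compact. A map $F:\Omega\to Y$ is {\it quasi-affine} if
$$
F(x)=L(x)x+b(x)
$$
with compact maps $L:\Omega\to\cL(X,Y)$ and $b:\Omega\to Y$. We stress that compactness of the map $L$ does not mean that the operators $L(x)$ are compact.

Quasi-affine maps are bounded and uniformly continuous. Their sums and compositions are quasi-affine. So is the product $L'(x)F(x)$ of a compact operator-valued map and a quasi-affine map.

\begin{lemma}\label{Finite}
Every compact map is a uniform limit of finite sums $\sum c_j(x)y_j$, where the $y_j$ are constant and the $c_j$ are bounded uniformly continuous real functions. Hence every quasi-affine map is a uniform limit of finite sums $\sum c_j(x)\ell_j(x)$ with continuous affine maps $\ell_j$.
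\end{lemma}

\proof Let $(y_j)$ be a finite $\delta$-net for the range of a compact map $K$. Put $\varphi_j=\max(0,2\delta-\|K-y_j\|)$ and $c_j=\varphi_j/\sum_k\varphi_k$. The denominator is at least $\delta$, and $\|K-\sum c_jy_j\|\le2\delta$. For the second assertion take $K=(L,b)$. \qed

\subsection{The differential of a quasi-affine map}

For a bounded set $\Omega\subset\H$ we use four classes of maps $\Omega\to\cL(\H)$.
\begin{itemize}
\item $\cU(\Omega)$ consists of all bounded uniformly continuous maps.
\item $\cC(\Omega)$ consists of all compact maps.
\item $\cK(\Omega)$ is the uniform closure of the finite sums of maps $u\mapsto\ell(u)k(u)^*$, where $\ell:\H\to\H$ is continuous and affine, and $k:\Omega\to\H$ is bounded and uniformly continuous.
\item $\cA(\Omega)=\cC(\Omega)+\cK(\Omega)$.
\end{itemize}
The values of an element of $\cK(\Omega)$ are compact operators.

\begin{lemma}\label{Algebra}
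\begin{itemize}
\item[(a)] The affine map $\ell$ in the definition of $\cK$ may be replaced by any quasi-affine map. Furthermore, $\cK\,\cU\subset\cK$ and $\cC\,\cK\subset\cK$.
\item[(b)] Let $K\in\cC(\Omega)$, and suppose that all the operators $K(u)$ are compact. Then $K\in\cK(\Omega)$, and $u\mapsto K(u)u$ is a compact map.
\item[(c)] If $A\in\cA(\Omega)$ and $\Psi:\Omega'\to\Omega$ is quasi-affine, then $A\circ\Psi\in\cA(\Omega')$.
\end{itemize}
\end{lemma}

\proof The first assertion of (a) follows from Lemma \ref{Finite} and the identity $(c\ell)k^*=\ell(ck)^*$. The others follow from $(\ell k^*)M=\ell(M^*k)^*$ and $L(\ell k^*)=(L\ell)k^*$. Part (c) is a consequence of (a).

For (b), let $\Pi_n$ be the projection onto the first $n$ coordinates. The range of $K$ is a relatively compact set of compact operators, so $\Pi_nK\to K$ uniformly. This shows that $K(u)u$ has relatively compact range. Also $\Pi_nK=\sum a_j(K^*a_j)^*\in\cK$, where $(a_j)$ is a real orthonormal basis of $\Pi_n\H$. \qed

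The maps $L$ and $b$ need not be differentiable. Nevertheless, the differential of $Lu+b$ has the structure that formal differentiation suggests.

\begin{prop}\label{Differential}
Let $F(u)=L(u)u+b(u)$ be a quasi-affine map $\B_R\to\H$ with uniformly continuous differential. Then $dF-L\in\cK(\B_\rho)$ for every $\rho<R$.
\end{prop}

\proof A uniformly continuous map on a ball is bounded, so $N=dF-L\in\cU(\B_R)$. Let $\eta>0$. Choose $0<\varepsilon<R-\rho$ so that for all $u\in\B_\rho$ and all unit vectors $h$
$$
\left\|dF(u)h-\frac{F(u+\varepsilon h)-F(u)}{\varepsilon}\right\|\le\eta,
\qquad \|L(u+\varepsilon h)-L(u)\|\le\eta .
$$
The difference quotient equals $L(u+\varepsilon h)h+\ell_{u,h}(u)$, where
$$
\ell_{u,h}(v)=\varepsilon^{-1}\big((L(u+\varepsilon h)-L(u))v+b(u+\varepsilon h)-b(u)\big).
$$
The affine maps $\ell_{u,h}$ form a relatively compact set for the sup-norm on $\B_\rho$. Let $\ell_1,\dots,\ell_n$ be an $\eta$-net of this set. Then for every $u\in\B_\rho$ and every unit vector $h$ there is $j$ with
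\begin{equation}\label{net}
\|N(u)h-\ell_j(u)\|\le3\eta .
\end{equation}

Put $M(u)=\sum_j\ell_j(u)\ell_j(u)^*$ and $E=\eta^2(\eta^2I+M)^{-1}$. Then $M\in\cK$, $E\in\cU$, and $0\le E\le I$. Since $\ell_j\ell_j^*\le M$, the spectral theorem gives
$$
\|E\ell_j\|^2\le\|EME\|\le\sup_{\lambda\ge0}\frac{\eta^4\lambda}{(\eta^2+\lambda)^2}\le\eta^2 .
$$
By (\ref{net}), $\|EN\|\le4\eta$. On the other hand, $N-EN=\eta^{-2}MEN\in\cK$ by Lemma \ref{Algebra}(a). Since $\cK$ is closed and $\eta$ is arbitrary, $N\in\cK$. \qed

\subsection{Cauchy--Riemann equations}

We first recall some linear algebra from \cite[Section 2]{ST1}. Let $M$ be a linear symplectomorphism, so that $M^{-1}=-iM^*i$. Write $M=P+Q$, where $P=(M-iMi)/2$ is complex linear and $Q$ is antilinear. The identities $M^*iM=MiM^*=i$ give
$$
P^*P-Q^*Q=PP^*-QQ^*=I.
$$
Hence $P$ is invertible, $\|P^{-1}\|\le1$, and $P^{-1}=(I+Q^*Q)^{-1}P^*$. The operator $A=QP^{-1}$ satisfies $A^*A=I-(PP^*)^{-1}$. Therefore
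\begin{equation}\label{normA}
\|A\|^2\le1-\|M\|^{-2}.
\end{equation}

Now let $\Phi$ be a symplectomorphism, and write $d\Phi=P+Q$. If $Y$ is an $\H$-valued function of a complex variable $\zeta$ and $Z=\Phi\circ Y$, then $Z_\zeta=PY_\zeta+QY_{\bar\zeta}$ and $Z_{\bar\zeta}=PY_{\bar\zeta}+QY_\zeta$. With $A=QP^{-1}$ we get
\begin{equation}\label{CR}
Z_{\bar\zeta}-AZ_\zeta=(I-A^2)PY_{\bar\zeta}.
\end{equation}
Thus $Z_{\bar\zeta}=AZ_\zeta$ is the Cauchy--Riemann equation of the almost complex structure $J$ obtained by pushing the standard one forward by $\Phi$. Our antilinear operator $A$ is the complex representation of \cite{ST1} composed with conjugation. We will also use the formula
\begin{equation}\label{areaform}
Z^*\omega=(\|Z_\zeta\|^2-\|Z_{\bar\zeta}\|^2)\,dx\wedge dy,\qquad\zeta=x+iy .
\end{equation}
The integral of this form is denoted by $\Area(Z)$.

\begin{prop}\label{Structure}
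Let $\Phi:\B_R\to G$ be a quasi-affine symplectomorphism with uniformly continuous differential $d\Phi=P+Q$, and let $\rho<R$. Then $\Phi(\bar\B_\rho)$ is closed in $\H$. There is a map $A:\H\to\cL(\H)$ that belongs to $\cA(\Omega)$ for every ball $\Omega$ and satisfies
$$
\sup\|A\|<1,\qquad A(\Phi(u))=Q(u)P(u)^{-1}\quad\mbox{for }\|u\|\le\rho .
$$
\end{prop}

\proof Fix $\rho<\rho_1<\rho_2<R$. Put $\Psi=\Phi^{-1}$, $G_2=\Phi(\B_{\rho_2})$, and $C_0=\sup\|d\Phi\|=\sup\|d\Psi\|$.

{\it Step 1.} We claim that if $\|u\|\le\rho_2$, then the open ball of radius $(R-\rho_2)/C_0$ about $\Phi(u)$ lies in $G$. Follow a segment in this ball starting at $\Phi(u)$. As long as it remains in $G$, its image under $\Psi$ is Lipschitz and stays in a closed ball contained in $\B_R$. At a first exit time this image would have a limit in $\B_R$. The exit point would then belong to the open set $G$, which is absurd. This proves the claim. The map $\Psi$ is $C_0$-Lipschitz on each of these balls. Consequently $\Psi$ is uniformly continuous on $G_2$, and $\Phi(\bar\B_\rho)$ is closed.

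{\it Step 2.} We show that $\Psi$ is quasi-affine on $G_2$. Write $\Phi(u)=L(u)u+b(u)$. By Proposition \ref{Differential}, $d\Phi-L\in\cK(\B_{\rho_2})$, so $L(u)$ and $d\Phi(u)$ agree modulo compact operators. Put $L_1=-iL^*i$ and $K=I-L_1L$. Then $K\in\cC$, and its values are compact operators. For $Z=\Phi(u)$ we have
$$
u=L_1(u)Z-L_1(u)b(u)+K(u)u .
$$
The assertion follows from Lemma \ref{Algebra}(b) and Step 1.

{\it Step 3.} We show that $QP^{-1}\in\cA(\B_{\rho_2})$. Let $P_0,Q_0\in\cC$ be the complex linear and antilinear parts of $L$. Then $P-P_0$ and $Q-Q_0$ belong to $\cK$. The map $P_1=(I+Q_0^*Q_0)^{-1}P_0^*$ belongs to $\cC$ and agrees with $P^{-1}$ modulo compact operators. Hence $I-P_1P_0\in\cK$ by Lemma \ref{Algebra}(b). Since $P^{-1}\in\cU$, Lemma \ref{Algebra}(a) gives
$$
P^{-1}-P_1=(I-P_1P_0)P^{-1}-P_1(P-P_0)P^{-1}\in\cK,
$$
$$
QP^{-1}=Q_0P_1+Q_0(P^{-1}-P_1)+(Q-Q_0)P^{-1}\in\cC+\cK .
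$$

{\it Step 4.} By Steps 2 and 3 and Lemma \ref{Algebra}(c), $\tilde A=(QP^{-1})\circ\Psi\in\cA(G_2)$. Let $\theta:\R\to[0,1]$ be a Lipschitz function equal to $1$ on $[0,\rho]$ and to $0$ on $[\rho_1,\infty)$, and put $\chi=\theta(\|\Psi\|)$. By Step 1, $G_2$ contains a uniform neighborhood of $\Phi(\bar\B_{\rho_1})$. Thus, for every bounded uniformly continuous map $f$ on $G_2$, the extension of $\chi f$ by zero is uniformly continuous on $\H$. It follows that the extension $A$ of $\chi\tilde A$ by zero belongs to $\cA(\Omega)$ for every ball $\Omega$. Finally, $\sup\|A\|<1$ by (\ref{normA}). \qed

\section{The Cauchy integral on a triangle}

Fix $l>0$, and let $\Delta=\{x+iy:0<y<x<l\}$. We use $\Delta$ both as the base of a cylinder and as the domain of our discs. This allows us to replace the weighted singular integrals of \cite{ST1} by periodic ones. The norm in $C^\alpha$ is the maximum of the sup-norm and the H\"older seminorm.

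Let $R$ be an operator between spaces of real functions, each of which is $L^p(\Delta)$ or $C^\alpha(\bar\Delta)$, and let $B\in\cL(\H)$. We define $R\otimes B$ on $\H$-valued functions by
$$
((R\otimes B)V,h)=R\,(BV,h),\qquad h\in\H .
$$
We only need the cases $L^p\to L^p$, $L^p\to C^\alpha$, and $C^\alpha\to C^\alpha$. In all of them
\begin{equation}\label{tensor}
\|R\otimes B\|\le\|R\|\,\|B\| .
\end{equation}
For the target $C^\alpha$, this follows by taking the supremum over unit vectors $h$. The remaining case is the Marcinkiewicz--Zygmund theorem: a real or complex linear operator on $L^p$ extends with the same norm to functions with values in a real or complex Hilbert space, respectively. A proof is given in \cite{ST2}.

\begin{prop}\label{Cauchy}
Let $0<a<1$. There are $p>2$ and a bounded operator $T:L^p(\Delta,\H)\to W^{1,p}(\Delta,\H)$ with the following properties. Here $SV=(TV)_\zeta$ and $0<\alpha<1-2/p$.
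\begin{itemize}
\item[(i)] $(TV)_{\bar\zeta}=V$, $\|SV\|_{L^2}=\|V\|_{L^2}$, and $a\|S\|_{L^p}<1$.
\item[(ii)] On each side of $\Delta$, the $z$-component of $TV$ is parallel to that side.
\item[(iii)] $S$ is a finite sum of operators $R\otimes B$ with $R:L^p\to L^p$ bounded. $T$ is a finite sum of operators $R\otimes B$ with $R:L^p\to C^\alpha$ compact.
\end{itemize}
\end{prop}

\proof Consider the torus $\T=\C/2l(\Z+i\Z)$. Let $T_0$ be the inverse of $\partial/\partial\bar\zeta$ on functions of mean zero, extended by zero on constants. Put $S_0=(\partial/\partial\zeta)T_0$. The operator $S_0$ is a Fourier multiplier of modulus one at all non-zero frequencies. It is the periodic Beurling transform, and it is bounded on $L^p(\T)$ for $1<p<\infty$ \cite[Chapter VII]{SW}. By the Riesz--Thorin theorem, we can fix $p>2$ with $a\|S_0\|_{L^p}<1$. The same bound holds for $\H$-valued functions, and $T_0$ maps $L^p$ boundedly to $W^{1,p}$.

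Let $\Gamma$ be the symmetry group of the square $[-l,l]^2$. The eight triangles $\gamma\Delta$, $\gamma\in\Gamma$, tile $\T$. Put $\sigma_\gamma(z,w)=(\gamma z,w)$ if $\gamma$ is a rotation, and $\sigma_\gamma(z,w)=(\gamma z,\bar w)$ if $\gamma$ is a reflection. Put $\sigma'_\gamma=\gamma(1)\sigma_\gamma$. Both $\sigma$ and $\sigma'$ are representations of $\Gamma$ by isometries of $\H$, and the chain rule gives
\begin{equation}\label{equiv}
(\sigma_\gamma Y\circ\gamma^{-1})_{\bar\zeta}=\sigma'_\gamma\,Y_{\bar\zeta}\circ\gamma^{-1}.
\end{equation}

Extend $V\in L^p(\Delta,\H)$ to $\T$ by $\hat V(\gamma\zeta)=\sigma'_\gamma V(\zeta)$. The mean of $\hat V$ is fixed by every $\sigma'_\gamma$. For the rotation $\gamma=i$ we have $\sigma'_\gamma(z,w)=(-z,iw)$, so this mean is zero. Put $Y=T_0\hat V$ and $TV=Y|_\Delta$. Then $Y_{\bar\zeta}=\hat V$. By (\ref{equiv}) and uniqueness of the solution of mean zero, $Y\circ\gamma=\sigma_\gamma Y$.

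It follows that $\|Y_\zeta\|$ and $\|Y_{\bar\zeta}\|$ are invariant under $\Gamma$. This gives (i). Each side of $\Delta$, viewed in $\T$, is fixed pointwise by a reflection $\gamma\in\Gamma$ whose axis is parallel to it. On that side the $z$-component $f$ of $Y$ satisfies $f=\gamma f$, which is (ii). To get (iii), write $\hat V$ as a sum over $\gamma\in\Gamma$, split $T_0$ and $S_0$ into real and imaginary parts, and use the compactness of the scalar embedding $W^{1,p}\subset C^\alpha$. \qed

\section{A fixed point theorem}

A Lipschitz self-map of an infinite-dimensional ball can move all points by a distance bounded away from zero \cite{LS}. We show that this does not happen for quasi-affine maps.

\begin{thm}\label{Fixed}
Let ${\mathcal B}$ be a closed ball about the origin in a real Banach space $X$. If $F:{\mathcal B}\to{\mathcal B}$ is a uniform limit of quasi-affine maps ${\mathcal B}\to X$, then
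$$
\inf_{x\in{\mathcal B}}\|F(x)-x\|=0 .
$$
\end{thm}

The infimum need not be attained. Indeed, the classical fixed point free map $x\mapsto(\sqrt{1-\|x\|^2},x_1,x_2,\dots)$ of the unit ball of $l^2$, which goes back to Kakutani \cite{Kak}, is quasi-affine.

We use the stability of the index \cite[Chapter IV, \S5]{Kato}: the operators whose range has finite codimension form an open set, on which the index, with values in $\Z\cup\{+\infty\}$, is locally constant.
\medskip

\proof We may assume that ${\mathcal B}$ is the unit ball. Fix $0<\delta<1/3$. By Lemma \ref{Finite}, we can approximate $(1-3\delta)F$ within $\delta$ by a map
$$
F_0(x)=\sum_{k=1}^nm_k(x)(L_kx+b_k).
$$
Here $L_k\in\cL(X)$, $b_k\in X$, and $m=(m_1,\dots,m_n):{\mathcal B}\to\R^n$ is bounded and continuous. We have $\|F_0\|\le1-2\delta$ and $\|F_0-F\|\le4\delta$. It suffices to find $x\in{\mathcal B}$ with $\|F_0(x)-x\|\le\delta$.

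For $q=(t,\mu)\in\R\times\R^n$ put
$$
N_q=I-t\sum\mu_kL_k,\qquad b_q=t\sum\mu_kb_k .
$$
The equation $x=tF_0(x)$ is equivalent to the system $N_qx=b_q$, $\mu=m(x)$. Let $M\subset\R^n$ be a closed ball containing $m({\mathcal B})$. Let $U$ be the open set of all $q$ for which $N_q$ is Fredholm of index zero. It contains the hyperplane $t=0$. The set
$$
K=([0,1]\times M)\cap(\bar U\setminus U)
$$
is compact and misses this hyperplane. By the stability of the index, the range of $N_q$ has infinite codimension for every $q\in K$.

{\it Step 1.} We construct a continuous map $\beta:\R^{1+n}\to X$ with values in a finite-dimensional subspace, such that $\|\beta\|\le\delta$, $\beta=0$ for $t=0$, and
\begin{equation}\label{barrier}
\inf\{\|N_qx-b_q-\beta(q)\|:q\in K,\ x\in{\mathcal B}\}>0 .
\end{equation}

If $K$ is empty, take $\beta=0$. Otherwise let $h>0$ be small. Consider the partition of unity on $\R^{1+n}$ formed by products of piecewise linear hat functions of mesh $h$. At most $2^{n+1}$ of its members are non-zero at any point, and their supports have diameter $2h\sqrt{n+1}$. Let $\theta_1,\dots,\theta_J$ be those members that do not vanish identically on $K$. For small $h$ they vanish on $t=0$. Choose $q_j\in K$ with $\theta_j(q_j)\ne0$.

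We choose inductively $\varphi_j\in X^*$ and $v_j\in X$ so that
\begin{equation}\label{biorth}
\|\varphi_j\|=1,\quad\|\varphi_j\circ N_{q_j}\|\le h,\quad\varphi_j(b_k)=0,\quad
\|v_j\|\le4,\quad\varphi_j(v_k)=\delta_{jk}.
\end{equation}
Suppose this is done for indices less than $j$. Let $\Theta$ be the span of $\varphi_1,\dots,\varphi_{j-1}$. Choose finitely many unit vectors $y_\nu$ such that $\|\psi\|\le2\max_\nu|\psi(y_\nu)|$ for all $\psi\in\Theta$. Let $Y$ be the span of all $y_\nu$, all $b_k$, and $v_1,\dots,v_{j-1}$.

The operator $X\to X/Y$ induced by $N_{q_j}$ is not surjective, so its adjoint is not bounded below. Hence there is a unit functional $\varphi_j$ that vanishes on $Y$ and satisfies $\|\varphi_j\circ N_{q_j}\|\le h$. For $\psi\in\Theta$ we have
$$
\|\varphi_j-\psi\|\ge\max(\|\psi\|/2,\ 1-\|\psi\|)\ge1/3 .
$$
By the Hahn--Banach theorem, the restriction of $\varphi_j$ to $\bigcap_{k<j}\ker\varphi_k$ has norm at least $1/3$. So this subspace contains a vector $v_j$ with $\varphi_j(v_j)=1$ and $\|v_j\|\le4$. This completes the induction.

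Put $\beta=(\delta/4)\sum\theta_jv_j$. If $q\in K$, then $\theta_j(q)\ge2^{-n-1}$ for some $j$. For this $j$ and all $x\in{\mathcal B}$, (\ref{biorth}) gives
$$
|\varphi_j(N_qx-b_q-\beta(q))|\ge2^{-n-3}\delta-h-\|N_q-N_{q_j}\| .
$$
The last term is at most $Ch$, with $C$ independent of $h$. Thus (\ref{barrier}) holds for small $h$.

{\it Step 2.} Let ${\mathcal Z}$ be the set of $(q,x)\in U\times{\mathcal B}$ such that
$$
0\le t\le1,\qquad\mu=m(x),\qquad N_qx=b_q+\beta(q).
$$
On ${\mathcal Z}$ we have $x=tF_0(x)+\beta(q)$, and so $\|x\|\le1-\delta$. It remains to show that ${\mathcal Z}$ has a point with $t=1$.

By (\ref{barrier}) and continuity, the projection of ${\mathcal Z}$ to $\R^{1+n}$ misses a neighborhood of $K$. It is therefore contained in a compact subset of $U$. Choose an open set $U'$, relatively compact in $U$, that contains this compact subset and $\{0\}\times M$. Surjectivity of an operator is an open condition. Hence there is a finite-dimensional subspace $E\subset X$ with $N_qX+E=X$ for all $q\in\bar{U'}$. We enlarge $E$ so that it contains all $b_q$ and $\beta(q)$.

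For $q\in U'$, the induced operator $X\to X/E$ is surjective and has index $\dim E$. Its kernels $N_q^{-1}(E)$ form a smooth vector bundle over $U'$ of rank $\dim E$. Thus
$$
W=\{(q,x):q\in U',\ 0\le t\le1,\ N_qx\in E,\ \|x\|<1\}
$$
is a manifold of dimension $1+n+\dim E$, with boundary given by $t\in\{0,1\}$. Consider the continuous map
$$
\Xi:W\to\R^n\times E,\qquad\Xi(q,x)=(\mu-m(x),\ N_qx-b_q-\beta(q)).
$$
Its zero set is ${\mathcal Z}$. This set is compact, being closed and bounded in a bundle of finite rank over a compact subset of $U'$.

For $t=0$ we have $x\in E$ and $\Xi=(\mu-m(x),x)$. This is a homeomorphism onto an open set, with the single zero $(m(0),0)$. So its degree modulo $2$ is $1$. Suppose that $\Xi$ has no zero with $t=1$. Approximate $\Xi$ near ${\mathcal Z}$ by a smooth map for which $0$ is a regular value, also on the boundary. The zero set of the approximation is a compact one-dimensional manifold with an odd number of boundary points. This is impossible. \qed

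\section{A boundary value problem for $J$-holomorphic discs}

The next theorem is a counterpart of the existence theorem of \cite{ST1,ST2} for discs in a triangular cylinder. The class $\cA$ takes the place of the Hilbert scale, and the equation is solved with an arbitrarily small error.

\begin{thm}\label{Discs}
Let $A:\H\to\cL(\H)$ belong to $\cA(\Omega)$ for every ball $\Omega$, and let $\|A\|\le a<1$. Let $Z^0=(z^0,w^0)$ with $z^0\in\Delta$. There are $p>2$ and $C>0$ such that for every $\varepsilon>0$ there is a map $Z=(z,w)\in W^{1,p}(\Delta,\H)$ of norm at most $C$ with the following properties.
\begin{itemize}
\item[(i)] $\|Z_{\bar\zeta}-A(Z)Z_\zeta\|\le\varepsilon\|Z_\zeta\|$ and $\|Z_{\bar\zeta}\|\le a\|Z_\zeta\|$ almost everywhere.
\item[(ii)] $z$ takes each side of $\Delta$ into the line containing that side.
\item[(iii)] $\Area(Z)=\Area(\Delta)$.
\item[(iv)] $\|Z(\tau)-Z^0\|\le\varepsilon$ for some $\tau\in\Delta$.
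\end{itemize}
\end{thm}

\subsection{The linear equation}

Take $p$, $\alpha$, $T$, $S$ from Proposition \ref{Cauchy}. For $Z\in C^\alpha(\bar\Delta,\H)$, we also write $A(Z)$ for the operator of multiplication by $A(Z(\zeta))$ on $L^p(\Delta,\H)$. Since $a\|S\|_{L^p}<1$, the equation
\begin{equation}\label{Beltrami}
V=A(Z)(e_1+SV)
\end{equation}
has the unique solution
\begin{equation}\label{Neumann}
V_Z=\sum_{n\ge0}(A(Z)S)^nA(Z)e_1 .
\end{equation}
The series converges in $L^p$ uniformly in $Z$, and $\|V_Z\|_{L^p}$ has a bound independent of $Z$.

\begin{prop}\label{Solution}
On every ball of $C^\alpha(\bar\Delta,\H)$, the map $Z\mapsto TV_Z\in C^\alpha(\bar\Delta,\H)$ is a uniform limit of quasi-affine maps.
\end{prop}

\proof The functions $Z$ in question are equicontinuous and take values in a fixed ball $\Omega\subset\H$. It suffices to consider one term of (\ref{Neumann}). In this term we may replace $A$ by a uniform approximation on $\Omega$. By Lemma \ref{Finite} and the definition of $\cA$, we can take the approximation to be a finite sum of maps of two types: $c(Z)B$ with a constant operator $B$, and $\ell(Z)k(Z)^*$ with affine $\ell$. Here $c$ and $k$ are bounded and uniformly continuous.

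After expansion, we are left with expressions
$$
TA_0(Z)SA_1(Z)S\cdots SA_n(Z)e_1,
$$
in which each $A_j$ is of one of the two types. Let $\nu$ be the least index for which $A_\nu$ is of the second type. If there is none, put $\nu=n$. In both cases
$$
A_\nu(Z)S\cdots SA_n(Z)e_1=s_Z\,\ell(Z),
$$
where $\ell$ is affine and $s_Z$ is a {\it scalar} function. The map $Z\mapsto s_Z\in L^p(\Delta,\R)$ is bounded and uniformly continuous.

Denote by $M_s$ multiplication by a scalar function $s$. By Proposition \ref{Cauchy}(iii), our expression is a finite sum of terms
\begin{equation}\label{term}
\big((K_ZM_{s_Z})\otimes B\big)(\ell\circ Z),\qquad
K_Z=R\,M_{c_0(Z)}R_0\cdots M_{c_{\nu-1}(Z)}R_{\nu-1}.
\end{equation}
Here $R:L^p\to C^\alpha$ is compact, and the $R_j$ are bounded on $L^p$. The map $Z\mapsto\ell\circ Z$ is continuous and affine. In view of (\ref{tensor}), the term (\ref{term}) is quasi-affine provided that
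$$
Z\mapsto K_ZM_{s_Z}\in\cL(C^\alpha(\bar\Delta,\R))
$$
is a compact map.

This map is uniformly continuous. By the Arzel\`a--Ascoli theorem, the functions $c_j(Z)$ lie in a compact subset of $C(\bar\Delta)$. So the $K_Z$ form a relatively compact set of compact operators $L^p\to C^\alpha$. It remains to show that, for one compact operator $K:L^p\to C^\alpha$, the set $\{KM_s:\|s\|_{L^p}\le1\}$ is totally bounded in $\cL(C^\alpha)$.

Let $f_1,\dots,f_N$ be a $\delta$-net, in the sup-norm, for the unit ball of $C^\alpha$. For $s$ and $s'$ in the unit ball of $L^p$,
$$
\|KM_s-KM_{s'}\|\le\max_j\|K(sf_j)-K(s'f_j)\|_{C^\alpha}+2\delta\|K\| .
$$
Since $K$ is compact, the $N$-tuples $(K(sf_j))_j$ form a totally bounded set. As $\delta$ is arbitrary, the assertion follows. \qed

\subsection{Proof of Theorem \ref{Discs}}

To make the disc pass near $Z^0$, we use the auxiliary unknown introduced in \cite{ST2}. Let $\Pi:\C\to\bar\Delta$ be the retraction along rays from $z^0$. It is Lipschitz. Put $X=C^\alpha(\bar\Delta,\H)\times\C$. For $(\tilde Z,\tilde\tau)\in X$ write
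$$
TV_{\tilde Z}=(f,g),\qquad\tau=\Pi(\tilde\tau),
$$
and define $F(\tilde Z,\tilde\tau)=(Z,\tau')$ by
\begin{equation}\label{F}
Z(\zeta)=\big(\zeta+f(\zeta),\ w^0+g(\zeta)-g(\tau)\big),\qquad\tau'=\Pi(z^0-f(\tau)).
\end{equation}
The maps $Z$ are uniformly bounded in $W^{1,p}$ and in $C^\alpha$. So $F$ takes all of $X$ into a closed ball ${\mathcal B}\subset X$.

The evaluation operator $C^\alpha(\bar\Delta,\H)\to\H$ at $\tau\in\bar\Delta$ depends continuously on $\tau$ in norm, so it is a compact map of $(\tilde Z,\tilde\tau)\in{\mathcal B}$. The component $\tau'$ is also a compact map. By Proposition \ref{Solution}, $F$ is a uniform limit of quasi-affine maps on ${\mathcal B}$. Theorem \ref{Fixed} gives, for every $\delta>0$, a point of ${\mathcal B}$ with
$$
\|Z-\tilde Z\|_{C^\alpha}\le\delta,\qquad|\tau'-\tilde\tau|\le\delta .
$$
We check that $Z$ has the required properties when $\delta$ is small. The constants below do not depend on $\delta$.

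By (\ref{Beltrami}), $Z_{\bar\zeta}=A(\tilde Z)Z_\zeta$. Since $A$ is uniformly continuous on balls, (i) follows. Property (ii) follows from Proposition \ref{Cauchy}(ii). With $V=V_{\tilde Z}$, formula (\ref{areaform}) gives
$$
\Area(Z)=\Area(\Delta)+\|SV\|_{L^2}^2-\|V\|_{L^2}^2+\int_\Delta2\,\Re f_\zeta\,dx\,dy .
$$
The two middle terms cancel. The function $2\,\Re f_\zeta$ is the divergence of the plane vector field $f$, which is tangent to $b\Delta$. So the last term vanishes, and (iii) holds.

For (iv), note that $w(\tau)=w^0$ and $|\tau-\tau'|=|\Pi(\tilde\tau)-\Pi(\tau')|\le C\delta$. Suppose that $z^0-f(\tau)\notin\bar\Delta$. Then $\tau'\in b\Delta$ and $\tau'-z^0=-\kappa f(\tau)$ with $0<\kappa<1$. Let $n$ be a unit normal to a side containing $\tau'$. Since $f(\tau')$ is orthogonal to $n$,
$$
{\rm dist}(z^0,b\Delta)\le|(\tau'-z^0,n)|\le|(f(\tau)-f(\tau'),n)|\le C\delta^\alpha .
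$$
This is false for small $\delta$. Hence $\tau'=z^0-f(\tau)$, and $|z(\tau)-z^0|=|\tau-\tau'|\le C\delta$. In particular, $z(\tau)\in\Delta$ for small $\delta$, so $\tau\notin b\Delta$ by (ii). \qed

\section{Non-squeezing for symplectic transformations and flows}

\subsection{Quasi-affine symplectomorphisms}

Put $\Sigma_r=\{(z,w)\in\H:|z|<r\}$.

\begin{thm}\label{Main}
(Non-squeezing theorem.) Let $\Phi$ be a quasi-affine symplectomorphism of $\B_R$ onto an open subset of $\Sigma_r$. Suppose that $d\Phi$ is uniformly continuous. Then $R\le r$.
\end{thm}

Affine symplectomorphisms are quasi-affine. Hence the theorem also holds for balls with any center and for all affine symplectic images of $\Sigma_r$. The conclusion clearly passes to uniform limits of such maps $\Phi$.
\medskip

\proof We adapt Gromov's argument to approximate discs. Suppose that $r<R$. Choose $\rho<R$ and the size of the triangle $\Delta$ so that
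\begin{equation}\label{sizes}
\pi r^2<\Area(\Delta)<\pi\rho^2 .
\end{equation}
There is a smooth area-preserving embedding $\psi$ of a neighborhood of the closed disc $|z|\le r$ into $\Delta$. The map $(z,w)\mapsto(\psi(z),w)$ is symplectic, quasi-affine on bounded subsets of $\Sigma_r$, and has uniformly continuous differential there. Composing with it, we may assume that $\Phi(\B_R)\subset\{z\in\Delta\}$.

Let $A$ be given by Proposition \ref{Structure}. Apply Theorem \ref{Discs} with $Z^0=\Phi(0)$ and small $\varepsilon$. Below, $C$ denotes constants independent of $\varepsilon$. Put
$$
D=\{\zeta\in\Delta:Z(\zeta)\in\Phi(\B_\rho)\},\qquad Y=\Phi^{-1}\circ Z .
$$
The set $D$ is open and contains $\tau$, and $\|Y(\tau)\|\le C\varepsilon$. Since $\Phi(\bar\B_\rho)$ is closed, it contains $Z(\bar D)$. By Theorem \ref{Discs}(ii), $z(b\Delta)$ does not meet $\Delta$, so $\bar D\subset\Delta$. Thus $Y$ is continuous on $\bar D$, and $\|Y\|=\rho$ on $bD$.

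By (\ref{CR}) and Theorem \ref{Discs}(i), $\|Y_{\bar\zeta}\|\le C\varepsilon\|Z_\zeta\|$ almost everywhere in $D$. Hence
\begin{equation}\label{small}
\|Y_{\bar\zeta}\|_{L^p(D)}\le C\varepsilon .
\end{equation}
The form $Z^*\omega$ is non-negative on $\Delta$, and it equals $Y^*\omega$ on $D$. Using (\ref{areaform}) and Theorem \ref{Discs}(iii), we obtain
\begin{equation}\label{upper}
\|Y_\zeta\|^2_{L^2(D)}=\int_DZ^*\omega+\|Y_{\bar\zeta}\|^2_{L^2(D)}\le\Area(\Delta)+C\varepsilon^2 .
\end{equation}

We now correct $Y$ to a holomorphic map. Extend $Y_{\bar\zeta}$ by zero from $D$ to $\Delta$, and put $Y_1=T(Y_{\bar\zeta})$. By (\ref{small}) and Proposition \ref{Cauchy}, both $\sup\|Y_1\|$ and $\|(Y_1)_\zeta\|_{L^2}$ are at most $C\varepsilon$. The map
$$
Y_0=Y-Y_1-Y(\tau)+Y_1(\tau)
$$
is holomorphic in $D$ and continuous on $\bar D$. It vanishes at $\tau$, and $\|Y_0\|\ge\rho-C\varepsilon$ on $bD$. By Lelong's inequality (Lemma \ref{Lelong}) and (\ref{upper}),
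$$
\sqrt\pi\,(\rho-C\varepsilon)\le\|Y_0'\|_{L^2(D)}\le\Area(\Delta)^{1/2}+C\varepsilon .
$$
For small $\varepsilon$ this contradicts (\ref{sizes}). \qed

\subsection{Hamiltonian PDEs}

Let $\Lambda$ be any self-adjoint operator on a separable complex Hilbert space $\H$, possibly unbounded, and put $U_t=e^{-it\Lambda}$. We consider mild solutions of
\begin{equation}\label{eq}
i\dot u=\Lambda u+\nabla G(t,u),\qquad0\le t\le t_1 .
\end{equation}
The real function $G$ is assumed to be $C^2$ in $u$, with $\nabla G$ and its $u$-differential uniformly continuous on bounded subsets of $[0,t_1]\times\H$.

\begin{thm}\label{PDE}
Suppose that $\nabla G(t,u)=D(t,u)u+b(t,u)$, where on bounded sets
\begin{itemize}
\item[(a)] the maps $D$ and $b$, with values in $\cL(\H)$ and $\H$, are compact;
\item[(b)] the map $(t,v)\mapsto D(t,U_tv)$ is uniformly continuous.
\end{itemize}
Suppose that the solutions of (\ref{eq}) with $\|u(0)-u_*\|<R$ exist on $[0,t_1]$ and remain in a bounded set. Then the flow map $u(0)\mapsto u(t_1)$ is quasi-affine on this ball. For every unit vector $e$ and every $c\in\C$,
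$$
\sup_{\|u(0)-u_*\|<R}|\<u(t_1),e\>-c|\ge R .
$$
\end{thm}

\proof The function $v(t)=U_{-t}u(t)$ solves
$$
\dot v=-iU_{-t}\nabla G(t,U_tv).
$$
The right-hand side is the Hamiltonian vector field of $G(t,U_tv)$. On bounded sets, its $v$-differential is bounded, strongly continuous in $t$, and uniformly continuous in $v$ uniformly in $t$. The variational equation and Gronwall's inequality show that the flow map $\Phi$ is a symplectomorphism with uniformly continuous differential. They also show that $v(t)$ is Lipschitz jointly in $t$ and $u(0)$.

To a solution $u$ we associate the path $d(t)=D(t,u(t))=D(t,U_tv(t))$. These paths take values in a compact set by (a), and they are equicontinuous by (b). By the Arzel\`a--Ascoli theorem, $u(0)\mapsto d$ is a compact map with values in $C([0,t_1],\cL(\H))$.

Let $E_d(t,s)$ be the propagator of the linear equation $i\dot y=\Lambda y+d(t)y$, given by the Dyson series. It is strongly continuous in $(t,s)$. In the operator norm it is Lipschitz in $d$ on bounded sets, uniformly in $(t,s)$. By Duhamel's formula,
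$$
\Phi(u(0))=E_d(t_1,0)\,u(0)-\int_0^{t_1}E_d(t_1,s)\,ib(s,u(s))\,ds .
$$
The operator $E_d(t_1,0)$ is a compact map of $u(0)$. The integral is uniformly continuous in $u(0)$. Its integrand lies in the image of a fixed compact set under the continuous map $(d,s,y)\mapsto E_d(t_1,s)y$. The closed convex hull of a compact set is compact, so the integral is also a compact map of $u(0)$. Thus $\Phi$ is quasi-affine, and Theorem \ref{Main} applies. \qed

The case $D=0$ is the setting of Kuksin. We give three classes of examples with $D\ne0$.
\medskip

{\bf Example 1. Mean-field Hamiltonians.} Let
$$
G(t,u)=g(t,q_1(u),\dots,q_m(u)),\qquad q_j(u)=\tfrac12(B_ju,u)+(b_j,u),
$$
where $g$ is any $C^2$ function and the $B_j$ are bounded symmetric real linear operators. Then $D=\sum_j(\partial g/\partial q_j)B_j$ and $b=\sum_j(\partial g/\partial q_j)b_j$ satisfy (a). Condition (b) holds if the maps $t\mapsto U_{-t}B_jU_t$ are continuous in norm. This is automatic when $\Lambda$ is bounded. So non-squeezing holds for these flows as long as the solutions stay bounded.

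No relation between the $B_j$ is required. For instance, they may include the real and imaginary parts of the unilateral shift. The shift does not asymptotically commute with any sequence of finite rank projections tending strongly to the identity \cite{Ha}. This is an obstacle to uniform Galerkin approximation.
\medskip

{\bf Example 2. A quantum particle coupled to a classical field.} Let $M$ be a Riemannian manifold or a Euclidean domain, and let $\H=L^2(M)\oplus\H_2$. Let $\Lambda_1$ and $\Lambda_2$ be arbitrary self-adjoint operators on the two summands. Let $K:\H_2\to L^\infty(M,\R)$ be a compact real linear operator. Define $K':L^1(M,\R)\to\H_2$ by $(K'f,\varphi)=\int f\,K\varphi$. The function $G=\frac12\int(K\varphi)|\psi|^2$ gives the system
$$
i\dot\psi=\Lambda_1\psi+(K\varphi)\psi,\qquad
i\dot\varphi=\Lambda_2\varphi+\tfrac12K'|\psi|^2 .
$$
Here $D$ is multiplication by $K\varphi$ on the first summand, and $b=(0,\frac12K'|\psi|^2)$. Both $K$ and $K'$ are compact, so (a) holds. Compactness of $K$ also gives $\|K(e^{-it\Lambda_2}-I)\|\to0$ as $t\to0$, which implies (b). The norm of $\psi$ is conserved, and $\|\varphi\|$ grows at most linearly. Hence non-squeezing holds for all balls and all times.

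In particular, let $M$ be closed, with Laplacian $\Delta_M$. Take $\H_2=L^2(M)$, $\Lambda_1=-\Delta_M$, and $K\varphi=(1-\Delta_M)^{-s}\Re\varphi$ with $4s>\dim M$. The choices $\Lambda_2=(1-\Delta_M)^{1/2}$ and $\Lambda_2=I$ give the Schr\"odinger--Klein--Gordon and Landau--Pekar systems with regularized coupling. No assumption on the spectrum or the geodesic flow of $M$ is needed.
\medskip

{\bf Example 3. Relativistic Hartree equations.} Let $M$ be closed, and let $\Lambda$ be a Dirac operator on $M$ or the operator $(m^2-\Delta_M)^{1/2}$. For a continuous real symmetric kernel $V$, consider in $L^2$ the equation
$$
i\dot u=\Lambda u+\Big(\int_MV(\cdot,y)|u(y)|^2\,dy\Big)u .
$$
Here $b=0$, and $D$ is multiplication by the potential in parentheses. Condition (a) follows from the Arzel\`a--Ascoli theorem. The kernel $V$ is a uniform limit of finite sums $\sum f_j(x)g_j(y)$ with smooth $g_j$. The commutators $[\Lambda,g_j]$ are bounded, so $t\mapsto U_{-t}g_jU_t$ is Lipschitz in norm. This gives (b). The $L^2$ norm is conserved, and again non-squeezing holds for all balls and all times. This argument does not apply to $\Lambda=-\Delta_M$, for which the commutators are unbounded.
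\medskip

{\bf Remark.} Up to a translation, the squeezing map of Abbondandolo \cite{Ab} is the limit of compositions $\psi_n\circ\dots\circ\psi_1$ that stabilize near every point. Each $\psi_n$ is the time-one map of a norm-preserving flow whose Hamiltonian is a smooth function of three quadratic forms. By Example 1, the limit is quasi-affine, with uniformly continuous differential, in a neighborhood of every point. So the compactness of the ranges of $L$ and $b$ in Theorem \ref{Main} must be required on the whole ball. Conversely, the theorem shows that no limit of such compositions can squeeze a ball on which the convergence is uniform.

\section{Appendix: Lelong's inequality}

For completeness, we include a proof of this classical inequality that does not depend on the dimension.

\begin{lemma}\label{Lelong}
Let $D\subset\C$ be bounded and open, and let $\rho>0$. Let $Y:\bar D\to\H$ be continuous and holomorphic in $D$. If $Y(\tau)=0$ for some $\tau\in D$ and $\|Y\|\ge\rho$ on $bD$, then $\int_D\|Y'\|^2\,dx\,dy\ge\pi\rho^2$.
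\end{lemma}

\proof Let $s\in(0,\rho^2)$ be a regular value of $f=\|Y\|^2$. Let $D_s$ be the component of $\{f<s\}$ containing $\tau$. It is relatively compact in $D$ and has smooth boundary, on which $f=s$. The function
$$
\log f-2\log|\zeta-\tau|=2\log\|Y/(\zeta-\tau)\|
$$
is subharmonic in $D_s$ and smooth near $bD_s$. Therefore the outward flux of its gradient is non-negative. The flux of the gradient of $2\log|\zeta-\tau|$ is $4\pi$. By Green's formula,
$$
4\int_{D_s}\|Y'\|^2\,dx\,dy=\int_{bD_s}\frac{\partial f}{\partial n}
=s\int_{bD_s}\frac{\partial\log f}{\partial n}\ge4\pi s .
$$
By Sard's theorem, we can let $s$ tend to $\rho^2$. \qed

\end{document}
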